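\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theor}{{\sc Theorem}}[section]
\newtheorem{lemma}[theor]{{\sc Lemma}}
\newtheorem{fact}[theor]{{\sc Fact}}
\theoremstyle{definition}
\newtheorem{exa}[theor]{{\sc Example}}
\newtheorem{rem}[theor]{{\sc Remark}}

\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CH}{CH}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\1{\mathbf 1}
\newcommand{\head}[1]{\par\vspace{1ex}{\bf #1}}

\title{Gauss--Bonnet for very affine varieties by counting residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Generic torus invariant 1-forms on a very affine manifold become dependent along a cycle that
represents, up to sign, its CSM class in any ambient toric variety. Extending results of Huh and
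of Maxim--Rodriguez--Wang--Wu, Esterov proved this identity and found two tropical conditions
which together make the forms generic enough.

We give a short proof of both the identity and the genericity criterion. It also shows that the
second condition can be dropped.

The idea is that, on a normal crossing compactification, the forms may become dependent along
large parts of the boundary, but their residues force these parts to be contracted in the toric
variety.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sintro}

{\bf The formula.} Let $T=(\C^*)^n$ be a torus with monomial lattice $M$, and put
$N:=\Hom(M,\R)$. The map $m\mapsto dm/m$ identifies $W:=M\otimes\C$ with the space of invariant
1-forms on $T$. We write $C^\perp\subset W$ for the annihilator of a set $C\subset N$.

Fix a closed reduced subvariety $U\subset T$ of pure dimension $d$, with smooth part $U^\circ$.
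A tuple $w=(w_0,\ldots,w_k)\in W^{k+1}$ spans a subspace $L_w\subset W$. Its {\it rank drop
locus} $Z(w)\subset U^\circ$ is the zero scheme of the restriction of
$w_0\wedge\ldots\wedge w_k$ to $U^\circ$. We regard the empty set as having negative dimension,
but also allow it when we say ``of pure dimension $k$''.

\begin{theor}[{\cite[Theorem 1.1]{est}}]\label{thmain}
Let $0\le k\le d$ and $\dim\sing U<k$, and let $X\supset T$ be any toric variety. For generic
$w\in W^{k+1}$, the scheme $Z(w)$ is reduced of pure dimension $k$, and its closure in $X$
satisfies
\begin{equation}\label{egb}
[\overline{Z(w)}]=(-1)^{d-k}c^{SM}_k(U)
\end{equation}
in the Chow group $\CH_k(X)$, and hence in the (Borel--Moore) homology group $H_{2k}(X)$.
\end{theor}

Taking degrees for $k=0$ and complete $X$, we see that a generic invariant 1-form on a smooth $U$
has $(-1)^de(U)$ zeros, where $e$ is the Euler characteristic. For $k>d$ there are no
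$k$-cycles on $\overline U$, so there is nothing to prove.

The case $k=0$ is due to Franecki and Kapranov \cite{fk} and to Huh \cite{huh}, who also treated
all $k$ for sch\"on $U$. Maxim, Rodriguez, Wang and Wu \cite{mrww} removed the sch\"on
assumption. They state the formula for $X=\PP^n$, but their general theorem on logarithmic
cotangent bundles applies to other smooth toric varieties too. It rests on Ginsburg's description
of the characteristic cycle of a direct image under an open embedding. Esterov's proof \cite{est}
is a double induction involving the affine characteristic classes of \cite{jems}, discriminants
of projections, and a tropical isotopy theorem. The proof below needs none of these tools.

\head{The genericity criterion.} The result of \cite{est} is effective: it says which forms are
generic enough. For $q\le d$, let $\Trop_qU$ be the weighted tropical fan of (the closure in $T$
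of) $Z(w')$ for generic $w'\in W^{q+1}$. For $q>d$, let it be empty.

\begin{theor}\label{thcrit}
Let $U$ and $k$ be as in Theorem \ref{thmain}. Suppose that $w_0,\ldots,w_k\in W$ are linearly
independent, and that
\begin{equation}\tag{$*$}
L_w\cap\sigma^\perp=0\quad\mbox{for all }q>k\mbox{ and all $q$-dimensional cones }
\sigma\subset\Trop_qU.
\end{equation}
Then $Z(w)$ has pure dimension $k$, the equality \eqref{egb} holds for every toric $X\supset T$,
and $\Trop Z(w)=\Trop_kU$.
\end{theor}

Here the components of $Z(w)$ carry their scheme-theoretic multiplicities. These are the weights
used in \cite{est}, see Remark \ref{rweights}.

Real forms $w_i$ define a linear surjection $p:N\to\R^{k+1}$. The equality
$L_w\cap\sigma^\perp=0$ says that $p$ stays surjective on the span of $\sigma$, that is, all
fibers of $p|_\sigma$ have dimension at most $q-k-1$. (For complex forms, complexify the span.)
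So $(*)$ is the submersion condition of \cite[Definition 1.3 and Theorem 1.5]{est}. That theorem
obtains \eqref{egb} and $\Trop Z(w)=\Trop_kU$ under one more condition $(**)$, namely that $p$ is
injective on a dense open subset of $\Trop_kU$. Without $(**)$, it equates only the images of the
two fans under $p$. Thus Theorem \ref{thcrit} contains \cite[Theorem 1.5]{est} and shows that
$(**)$ is not needed.

\begin{exa}
1. Condition $(*)$ does not imply $(**)$. Take $U=\{x_1+x_2=x_3+x_4=1\}$ and
$w=(d\log x_1x_2,\ d\log x_3x_4)$. The fan $\Trop_2U$ is a product of two tropical lines, and $p$
is injective on each of its nine maximal cones, so $(*)$ holds. We have
$Z(w)=\{x_1=\frac12\}\cup\{x_3=\frac12\}$. The rays through $(1,0,0,0)$ and $(0,1,0,0)$ belong to
$\Trop_1U$ and have the same image under $p$.

2. In $(*)$, it is not enough to test the fiber of $p$ over the origin. For
$U=\{1+x+y+z=0\}$ and $w=(d\log xy,\ d\log z)$, the line $\ker p$ meets $\Trop_2U$ only at $0$.
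However, the fan of $Z(w)=\{x=y\}$ contains the ray through $(1,1,0)$, and $\Trop_1U$ does not.
\end{exa}

\head{The method.} We start as Huh does. On a normal crossing compactification $Y$ of $U^\circ$,
the $w_i$ are logarithmic forms, and their rank drop locus supports the CSM class. For $k=0$,
residues keep this locus away from the boundary. For $k>0$ and non-sch\"on $U$, it can have
boundary components of dimension $k$ or more, cf.\ \cite[Remark 3.10]{huh}.

Our observation is that these components can be ignored, because their images in $X$ have
dimension less than $k$. At a rank drop point, the residue vectors of the boundary divisors span
at most $k$ dimensions. On the other hand, toric orbits are affine, so a complete variety of
positive dimension has to leave its orbit, and each time it does so a new independent residue
vector appears. This is Lemma \ref{lcount}. Theorem \ref{thcrit} comes from applying the same two
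remarks to the conormal variety of $U$.

Several ingredients are borrowed. The residue computation \eqref{eres} is from
\cite[Section 2.3]{huh}. Sattelberger and van der Veer \cite{sv} apply it to limits of critical
points, much as we do in Lemma \ref{lorth}; for sch\"on $U$ and $k=0$, they relate non-generic
forms to rays of $\Trop U$. The cones $C_y$ below are those of geometric tropicalization
\cite{hkt}. For $Y=X$, Lemma \ref{lcount} is a familiar dimension estimate for tropical
compactifications, cf.\ \cite{tev}, \cite{hacking}. The fans $\Trop_qU$ and the condition $(*)$
are Esterov's.

\head{The structure of the paper.} Section \ref{stools} collects standard tools. Theorem
\ref{thmain} is proved in Section \ref{sres}, and Theorem \ref{thcrit} in Section \ref{sconorm}.
Section \ref{sdisc} discusses by-products and limitations. No result of \cite{est}, \cite{jems}
or \cite{mrww} is used in the proofs.

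\section{Chern classes and rank drop loci}\label{stools}

{\bf CSM classes.} MacPherson's transformation $c_*$ (\cite{mac}, \cite[Example 19.1.7]{ful})
takes constructible functions to Chow classes. It is additive and commutes with proper
push-forward and with restriction to open sets. For a smooth $Y$ with tangent bundle
$\mathcal T_Y$, it sends $\1_Y$ to $c(\mathcal T_Y)\cap[Y]$. The class $c^{SM}_k(U)$ is the
$k$-dimensional part of $c_*(\1_U)$.

So both sides of \eqref{egb} are compatible with open embeddings and with proper birational maps
of toric varieties. {\it From now on we assume that $X$ is smooth and complete}, and we are free
to subdivide its fan $\Sigma$. The orbit corresponding to $\sigma\in\Sigma$ is denoted by
$O_\sigma$. It is affine of codimension $\dim\sigma$.

\begin{lemma}[Aluffi \cite{alu}]\label{llog}
Let $D=\bigcup_iD_i$ be a simple normal crossing divisor in a smooth variety $Y$, and let
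$E:=\Omega^1_Y(\log D)$. Then $c_*(\1_{Y\setminus D})=c(E^\vee)\cap[Y]$.
\end{lemma}
\begin{proof}
The residue sequence $0\to\Omega^1_Y\to E\to\bigoplus_i\mathcal O_{D_i}\to0$ gives
$c(E^\vee)=c(\mathcal T_Y)\prod_i\bigl(1-\frac{D_i}{1+D_i}\bigr)$. Expand the product, and apply
adjunction to each $D_I:=\bigcap_{i\in I}D_i$. The result is
$\sum_I(-1)^{|I|}c_*(\1_{D_I})=c_*(\1_{Y\setminus D})$.
\end{proof}

\head{Rank drop loci.} We use the localized form of the classical description of Chern classes.

\begin{fact}[{\cite[Theorem 14.4 and Example 14.4.1]{ful}}]\label{floc}
Let $E$ be a rank $d$ bundle on a smooth $d$-dimensional variety $Y$, and let $A$ be the zero
scheme of the wedge product of $k+1$ sections, $k\le d$. Then $c_{d-k}(E)\cap[Y]$ is the image of
a class $\delta\in\CH_k(A)$ which restricts to $[A\cap Y']$ on every open $Y'\subset Y$ such that
$A\cap Y'$ has pure dimension $k$.
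\end{fact}

The loci $Z(w)$ are the fibers of a scheme $\mathcal Z\subset U^\circ\times W^{k+1}$ over
$W^{k+1}$.

\begin{lemma}\label{lflat}
Let $0\le k\le d$.

1. Every component of every $Z(w)$ has dimension at least $k$. For generic $w$, the scheme $Z(w)$
is reduced of pure dimension $k$.

2. The map $\mathcal Z\to W^{k+1}$ is flat at all points of every $k$-dimensional fiber.
\end{lemma}
\begin{proof}
The space $W$ surjects onto each cotangent space of $U^\circ$. So $\mathcal Z$ is locally the
product of a smooth variety and the scheme of $d\times(k+1)$ matrices of rank at most $k$. The
latter is reduced and Cohen--Macaulay of codimension $d-k$, see \cite[Section 2]{bv}. Hence
$\mathcal Z$ is reduced and Cohen--Macaulay of pure dimension $k+\dim W^{k+1}$. This gives part 1,
as the characteristic is zero. It gives part 2 because a map from a Cohen--Macaulay scheme to a
smooth one is flat wherever its fiber has the expected dimension.
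\end{proof}

\begin{rem}\label{rweights}
Cut a $k$-dimensional component of $Z(w)$ by a transversal slice at a generic point $z$. As
$\mathcal Z$ is Cohen--Macaulay, the slice cuts out a finite flat family near $w$. So the
multiplicity of the component is the number of branches into which it splits under a generic
perturbation of $w$.

Now write $w_i=dm_i$ near $z$, with $m_i(z)=0$. If the map $(m_0,\ldots,m_k)$ is finite on the
component, then after renumbering we can take the slice $m_1=\cdots=m_k=0$. On it, $Z(w)$ is the
critical scheme of $m_0$. So the multiplicity is also the Milnor number of $m_0=\cdots=m_k=0$.
These are the two descriptions of the weights in \cite{est}.
\end{rem}

\head{Tropical fans.} The following is needed only for Theorem \ref{thcrit}.

\begin{fact}[{\cite[Lemma 2.2]{tev}, \cite[Section 2]{kp}}]\label{ftrop}
Let $V$ be an effective $q$-cycle on $T$ whose closure $\overline V\subset X$ meets no orbit of
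codimension greater than $q$. Then $\Trop V$ is the union of the $q$-dimensional cones
$\sigma\in\Sigma$ such that $\overline V$ meets $\overline O_\sigma$, and the weight of $\sigma$
is the intersection number $[\overline V]\cdot[\overline O_\sigma]$. In particular, $\Trop V$ is
determined by $[\overline V]\in\CH_q(X)$.
\end{fact}

\section{Counting residues}\label{sres}

{\bf Residue cones.} Let $Y$ be a smooth complete variety with a simple normal crossing divisor
$D=\bigcup_iD_i$, and let $\pi:Y\to X$ be a morphism with $\pi(Y\setminus D)\subset T$. Define
the {\it residue vector} $v_i\in N$ of the component $D_i$ by
$\langle m,v_i\rangle=\ord_{D_i}(m\circ\pi)$ for $m\in M$. For $y\in Y$, let $C_y$ be the cone
generated by the $v_i$ with $D_i\ni y$. There are finitely many such cones. If $z_i$ are local
equations of the components through $y$, then
\begin{equation}\label{emon}
m\circ\pi=(\mbox{unit at }y)\cdot\prod\nolimits_{D_i\ni y}z_i^{\langle m,v_i\rangle}.
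\end{equation}

This has two consequences. First, taking $d\log$, we see that every $\omega\in W$ pulls back to a
section of $E:=\Omega_Y^1(\log D)$, in which the coefficient of $dz_i/z_i$ takes the value
$\langle\omega,v_i\rangle$ at $y$. So
\begin{equation}\label{eres}
\mbox{if $\omega$ vanishes at $y$ as a section of $E$, then }\omega\in C_y^\perp.
\end{equation}
Second,
\begin{equation}\label{econe}
\mbox{if $\pi(y)\in O_\sigma$, then $C_y$ lies in $\sigma$, but in no proper face of $\sigma$.}
\end{equation}
Indeed, a monomial that is non-negative on $\sigma$ is regular at $\pi(y)$, so it is non-negative
on $C_y$ by \eqref{emon}. If moreover it is not identically zero on $\sigma$, then it vanishes at
$\pi(y)$, so it is not identically zero on $C_y$.

\begin{lemma}\label{lcount}
Let $A\subset Y$ be a Zariski closed set such that $\dim C_y\le k$ for all $y\in A$. Then
$\dim\pi(A)\le k$ and $\dim\bigl(\pi(A)\setminus T\bigr)<k$.
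\end{lemma}
\begin{proof}
For an irreducible closed set $B\subset A$, let $C_B$ be the cone $C_y$ at a generic point
$y\in B$. We prove by induction on $\dim\pi(B)$ that
$$\dim\pi(B)+\dim C_B\le k.$$
This suffices, because $C_B\ne0$ by \eqref{econe} whenever $\pi(B)\subset X\setminus T$.

If $\pi(B)$ is a point, the inequality is our hypothesis. Otherwise, let $O_\sigma$ be the orbit
containing the generic point of $\pi(B)$. The set $\pi(B)\cap O_\sigma$ is affine and open in the
complete variety $\pi(B)$, so its complement is non-empty. Like the complement of any dense affine
open set, it has pure codimension one \cite[21.12.7]{ega}. Choose an irreducible closed
$B'\subset B$ that maps onto one of its components. Then $\dim\pi(B')=\dim\pi(B)-1$.

The generic point of $\pi(B')$ lies in an orbit $O_{\sigma'}$ such that $\sigma$ is a proper face
of $\sigma'$. The linear span of $\sigma$ meets $\sigma'$ exactly in $\sigma$. So, by
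\eqref{econe}, this span contains $C_B$ but not $C_{B'}$. Since $C_{B'}\supset C_B$, we get
$\dim C_{B'}>\dim C_B$. Thus the inequality for $B'$ implies the one for $B$.
\end{proof}

\head{Proof of Theorem \ref{thmain}.} By Lemma \ref{lflat}.1, a generic $Z(w)$ is reduced of pure
dimension $k$. By Hironaka's theorem, there is a resolution $\pi:Y\to\overline U\subset X$ which
is an isomorphism over $U^\circ$, and for which $D:=Y\setminus U^\circ$ is a simple normal
crossing divisor. Let $A\subset Y$ be the rank drop scheme of the sections $w_0,\ldots,w_k$ of
$E$, so that $A\cap U^\circ=Z(w)$.

\vspace{1ex}

I. As $w$ is generic, we have $L_w\cap C_y^\perp=0$ for each of the finitely many cones $C_y$ of
dimension greater than $k$, and the $w_i$ are independent if such a cone exists. By \eqref{eres},
the corresponding points $y$ are not in $A$. So Lemma \ref{lcount} applies to $A$. Since $U$ is
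closed in $T$, the set $\pi(A\cap D)$ lies in $\bigl(\pi(A)\setminus T\bigr)\cup\sing U$. It
therefore has dimension less than $k$.

\vspace{1ex}

II. The class $\delta\in\CH_k(A)$ of Fact \ref{floc} restricts to $[Z(w)]$ on $U^\circ$. So it
differs from the class of the closure of $Z(w)$ by a class supported on $A\cap D$. By (I), the
latter is killed by $\pi_*$. Together with Lemma \ref{llog}, this gives
$$[\overline{Z(w)}]=\pi_*\bigl(c_{d-k}(E)\cap[Y]\bigr)=(-1)^{d-k}c_k^{SM}(U^\circ)\in\CH_k(X).$$
Finally, $c_k^{SM}(U^\circ)=c_k^{SM}(U)$, because $\dim\sing U<k$. \hfill$\square$

\section{The conormal variety at infinity}\label{sconorm}

{\bf The setting.} Keep the compactification $Y\supset U^\circ$ from the preceding proof, with its
bundle $E$ and its cones $C_y$. Subdivide $\Sigma$ so that it remains smooth and {\it every $C_y$
is a union of cones of $\Sigma$}. The variety $Y$ need not map to the new $X$, and we will not use
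such a map.

Consider the projectivized conormal bundle and its closure:
$$\Lambda^\circ:=\{(x,[\omega])\in U^\circ\times\PP W\,:\ \omega|_{U^\circ}\mbox{ vanishes at }x\},
\qquad\Lambda:=\overline{\Lambda^\circ}\subset X\times\PP W.$$
Both have pure dimension $n-1$. For a subspace $L\subset W$, let $F_L\subset\overline U$ be the
projection of $\Lambda\cap(X\times\PP L)$ to $X$. This is a closed set. It is the union of the
sets $F_\omega:=F_{\C\omega}$ over non-zero $\omega\in L$. If the $w_i$ are linearly independent,
then $F_{L_w}\cap U^\circ=Z(w)$ as sets.

\begin{lemma}\label{lorth}
If $F_\omega$ meets $\overline O_\sigma$, then $\omega\in\sigma^\perp$ and $\dim\sigma\le d$.
\end{lemma}
\begin{proof}
Enlarging $\sigma$, we may assume that $F_\omega$ contains a point $x\in O_\sigma$. Choose a
parameterized germ of an algebraic curve $(x(t),[\omega(t)])$ that equals $(x,[\omega])$ at $t=0$
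and lies in $\Lambda^\circ$ for $t\ne0$. Define $u\in N$ by
$\langle m,u\rangle=\ord_{t=0}m(x(t))$. Since $x(t)$ tends to a point of $O_\sigma$, the vector
$u$ is in the relative interior of $\sigma$.

The curve $x(t)$ also has a limit $y$ in $Y$, and $u\in C_y$ by \eqref{emon}. By the choice of
$\Sigma$, it follows that $\sigma\subset C_y$. In particular $\dim\sigma\le d$. For $t\ne0$ the
section $\omega(t)$ of $E$ vanishes at $x(t)$, so $\omega$ vanishes at $y$. Now \eqref{eres} gives
$\omega\in C_y^\perp\subset\sigma^\perp$.
\end{proof}

For $q\le d$ and generic $w'\in W^{q+1}$, we have $L_{w'}\cap\sigma^\perp=0$ for all
$\sigma\in\Sigma$ of dimension greater than $q$. So, by the lemma, $\overline{Z(w')}$ meets no
orbit of codimension greater than $q$, and Fact \ref{ftrop} applies to it. Together with Theorem
\ref{thmain}, this confirms that $\Trop_qU$ is well defined for $q>\dim\sing U$, which is the
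range we need.

\begin{lemma}\label{lfinite}
Suppose that $F_\omega\cap\overline O_\sigma$ is finite and non-empty for some $\omega$, and let
$q:=\dim\sigma$. Then $\sigma\subset\Trop Z(w')$ for generic $w'\in W^{q+1}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lorth}, we have $q\le d$ and $q<n$, and the complete variety
$\Lambda\cap(\overline O_\sigma\times\PP W)$ projects into $\PP\sigma^\perp$. This variety is
locally cut out of $\Lambda$ by $q$ equations, so its components have dimension at least
$n-1-q=\dim\PP\sigma^\perp$. Its fiber over $[\omega]$ is finite and non-empty, so it projects
{\it onto} $\PP\sigma^\perp$. The $(q+1)$-dimensional space $L:=L_{w'}$ meets $\sigma^\perp$
non-trivially. Hence $F_L$ meets $\overline O_\sigma$.

Next, $\PP L$ is an intersection of $n-1-q$ generic hyperplanes. So all components of
$\Lambda\cap(X\times\PP L)$ have dimension at least $q$, while
$(\Lambda\setminus\Lambda^\circ)\cap(X\times\PP L)$ has dimension less than $q$. Thus every
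component meets $\Lambda^\circ$, and $F_L=\overline{Z(w')}$. It remains to apply Fact \ref{ftrop}.
\end{proof}

\head{Proof of Theorem \ref{thcrit}.}
I. We claim that $F_{L_w}$ meets no orbit of codimension greater than $k$. Take a non-zero
$\omega\in L_w$ with $F_\omega\ne\varnothing$. Among the orbits that meet $F_\omega$, let
$O_\sigma$ have the largest codimension $q$. The set
$F_\omega\cap\overline O_\sigma=F_\omega\cap O_\sigma$ is both complete and affine, hence finite.
So $\sigma\subset\Trop_qU$ by Lemma \ref{lfinite}, and $\omega\in\sigma^\perp$ by Lemma
\ref{lorth}. Now $(*)$ forces $q\le k$, as claimed.

Apply Lemma \ref{lcount} to the identity map of $X$ with its toric boundary, for which
$C_x=\sigma$ on $O_\sigma$. Since $\dim\sing U<k$, we obtain
\begin{equation}\label{esmall}
\dim F_{L_w}\le k\qquad\mbox{and}\qquad\dim(F_{L_w}\setminus U^\circ)<k.
\end{equation}
By Lemma \ref{lflat}.1, the scheme $Z(w)$ has pure dimension $k$.

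\vspace{1ex}

II. Join $w=w^0$ to a generic tuple by a line $w^t$, $t\in\C$. Choose a Zariski open neighborhood
$S\subset\C$ of $0$ such that, for $t\in S\setminus\{0\}$, the tuple $w^t$ is linearly
independent, satisfies $(*)$ and \eqref{egb}, and has $\Trop Z(w^t)=\Trop_kU$. This is possible by
Theorem \ref{thmain} for the present $X$. Step (I) applies to $w^t$ for every $t\in S$.

By Lemma \ref{lflat}.2, the schemes $Z(w^t)$ form a flat family in $U^\circ\times S$. As $S$ is a
smooth curve, the scheme-theoretic closure of this family in $X\times S$ is flat too, and as $S$
is rational, its fibers have the same class in $\CH_k(X)$. The closure lies in the set
$\{(x,t):x\in F_{L_{w^t}}\}$, which is closed because $\PP W$ is complete. So, by \eqref{esmall},
no fiber has a $k$-dimensional component outside $U^\circ$, and the cycle of the fiber over $t$ is
$\overline{Z(w^t)}$. Therefore $[\overline{Z(w)}]=[\overline{Z(w^t)}]$ for all $t\in S$. This
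proves \eqref{egb} for $w$.

\vspace{1ex}

III. The cycles $\overline{Z(w)}$ and $\overline{Z(w^t)}$ have the same class by (II), and meet no
orbit of codimension greater than $k$ by (I). Taking $t\ne0$, we conclude from Fact \ref{ftrop}
that $\Trop Z(w)=\Trop Z(w^t)=\Trop_kU$. \hfill$\square$

\section{Discussion}\label{sdisc}

{\bf Computing the fans.} Condition $(**)$ refers to the fan $\Trop_kU$ that one wants to find,
and \cite[Construction 1.7]{est} gets around this by computing an auxiliary rank drop locus first.
Condition $(*)$ refers only to the fans $\Trop_qU$ with $q>k$. So, by Theorem \ref{thcrit}, one
can descend from $\Trop_dU=\Trop U$ through all $k>\dim\sing U$, tropicalizing a single locus
$Z(w)$ at each step.

\head{Varieties of ML degree zero.} Lemmas \ref{lorth} and \ref{lfinite} hold with no assumption
on $\sing U$, and they recover \cite[Theorem 1.11]{est} for irreducible $U\ne T$. Suppose that
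$Z(w')$ is empty for generic $w'\in W^{q+1}$ whenever $q<r$. Arguing as in step (I) above, we see
that the image of $\Lambda$ in $\PP W$ is covered by the spaces $\PP\sigma^\perp$ with
$\sigma\in\Sigma$ and $\dim\sigma\ge r$. Since $\Lambda$ is irreducible, one of them suffices.
Then the invariant vector fields from $\sigma$ are tangent to $U^\circ$, so $U$ is preserved by a
subtorus of dimension at least $r$.

\head{The role of resolution.} Unlike the core arguments of \cite{est}, our proof relies on
Hironaka's theorem. (In \cite{est} it enters only to pass from rational forms to arbitrary ones.)
This does not make the criterion less explicit, since $(*)$ does not mention $Y$. It does tie the
argument to characteristic zero, and we do not address the extensions to other fields and to
reductive groups proposed in \cite{est}. The tropical isotopy theorem of that paper is an
independent result, which we do not reprove.

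\end{document}
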